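\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\def\R{\mathbb R}
\def\cK{\mathcal K}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\vol{\operatorname{vol}}
\def\sgn{\operatorname{sgn}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf\Large Intrinsic volumes of Schatten balls and other spectral convex bodies}

\vspace*{.15in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The volume of a Schatten ball is known to grow at a rate given by logarithmic potential theory. We determine the growth rates of all its intrinsic volumes. More generally, for every unitarily invariant norm on real, complex or quaternionic $m\times m$ matrices, we express each intrinsic volume of the unit ball in terms of free entropy, up to a factor $e^{O(m\log m)}$ with an absolute constant. This proves the exponential profile conjecture of Kabluchko, Marynych and Prochno for the spectral bodies of any rearrangement invariant norm. We evaluate the profile by quadratures for all Schatten $p$-balls, and in elementary functions for the operator norm ball and the quantum state space. We also find the limiting spectrum of a matrix drawn from a curvature measure of a Schatten ball.
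\end{abstract}

\section{Introduction}

Many questions about high-dimensional convex bodies are first answered for the balls of $\ell_p$, and then asked again for their matrix counterparts, the Schatten balls. The second step usually needs new tools. The coordinates of a random point of an $\ell_p$-ball are nearly independent, whereas the eigenvalues of a random matrix repel one another. This paper carries out the second step for intrinsic volumes. We begin with the two classical facts about them that we use. Below, $B^N$ is the Euclidean unit ball of $\R^N$ and $\kappa_N$ is its volume.

\begin{theorem}[Steiner's formula \cite{Sch}]\label{thm:steiner}
For a convex body $K\subset\R^N$ and $t\ge0$,
$$\vol(K+tB^N)=\sum_{k=0}^N\kappa_{N-k}V_k(K)\,t^{N-k},$$
where $V_0(K)=1,V_1(K),\dots,V_N(K)=\vol(K)$ are the intrinsic volumes of $K$. For $k<N$ there are measures $\Phi_k(K,\cdot)$ on $\partial K$ of total mass $V_k(K)$, the curvature measures, with the following property. The points outside $K$ and within distance $t$ of it whose nearest point in $K$ lies in a Borel set $E$ have volume $\sum_{k<N}\kappa_{N-k}\Phi_k(K,E)\,t^{N-k}$.
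\end{theorem}

\begin{theorem}[Alexandrov--Fenchel inequality \cite{Sch,McM}]\label{thm:AF}
If $K$ has interior points, then the sequences $\kappa_{N-k}V_k(K)$ and $V_k(K)$, $0\le k\le N$, are positive and log-concave.
\end{theorem}

A sequence of bodies $K_N\subset\R^N$ has the \emph{exponential profile} $h$ if $N^{-1}\log V_{\lfloor\theta N\rfloor}(K_N)\to h(\theta)$ for all $\theta\in[0,1]$. Kabluchko, Marynych and Prochno \cite[Conjecture 2.19]{KMP} conjectured that a concave profile exists for every ``sufficiently regular'' sequence whose volumes have a finite exponential rate. They did not specify the regularity, so the problem is to find the classes for which the statement holds and to compute the profile. The earlier work closest to ours falls into three groups.

\begin{enumerate}
\item \textbf{Bodies defined by a sum over coordinates:} Jog and Anantharam \cite{JA} proved that the typical sets of a log-concave random variable have a profile, which they call its intrinsic entropy. Kabluchko, Marynych and Prochno \cite{KMP} computed the profile of $\ell_p$-balls, together with the limit law of the coordinates under the curvature measures. Sadok \cite{Sad} computed the profile of Orlicz balls. These proofs rest on Cartesian products or on integrals that factor over the coordinates.

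\item \textbf{Volumes of Schatten balls:} Saint Raymond \cite{SR} showed that the suitably normalized volume radius converges, and Kabluchko, Prochno and Th\"ale \cite{KPT1} identified the limit. The same authors found the limiting spectrum of a uniform random point \cite{KPT2}. Sonnleitner \cite{Son} obtained lower order terms of the volume, and Wang and Zeng \cite{WZ} treated intersections and differences of two balls. These results concern the index $k=N$.

\item \textbf{Other intrinsic volumes of sets of matrices:} Amelunxen and B\"urgisser \cite{AB} expressed the conic intrinsic volumes of the semidefinite cones as Mehta-type integrals. Sanyal and Saunderson \cite{SS} studied Minkowski sums and Steiner polynomials of spectral convex sets. For the quantum state space, \.Zyczkowski and Sommers \cite{ZS} found the volume and the surface area, and Szil\'agyi and Weiner \cite{SW} found the next two intrinsic volumes.
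\end{enumerate}

To our knowledge, the profile of a Schatten ball was not known for any $p\neq2$, nor was it known to exist. We treat a class of bodies that contains the unit ball of every unitarily invariant norm on square matrices.

Let the entries be real, complex or quaternionic, and put $\beta=1,2,4$ accordingly. We use the Hilbert--Schmidt norm $\|\cdot\|$ on one of the following two spaces, whose real dimension we call $N$.
\begin{itemize}
\item \emph{Self-adjoint $m\times m$ matrices.} Here $N=m+\beta m(m-1)/2$. Put $M=m$ and $D=\beta m^2/2$, and let $\lambda(A)\in\R^M$ list the eigenvalues in increasing order.
\item \emph{All $m\times m$ matrices.} Here $N=\beta m^2$. Put $M=2m$ and $D=\beta m^2$, and let $\lambda(A)\in\R^M$ list the singular values and their negatives in increasing order.
\end{itemize}
In both cases $|N-D|\le m$. For $x\in\R^M$, let $q_x$ be the function on $(0,1)$ that equals $x_i$ on the $i$th of $M$ equal intervals. Set $a_m:=\sqrt{D/m}$ and $q_A:=q_{\lambda(A)/a_m}$, so that $\|A\|^2=D\|q_A\|_2^2$. We write $\cB_p$ for the unit ball of $L^p(0,1)$.

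\begin{definition}[Spectral bodies]
A set $\cK\subset L^1(0,1)$ is \emph{admissible} if it is closed, convex and invariant under invertible measure-preserving transformations of $(0,1)$, and if
$$c_0+r_0\cB_\infty\subset\cK\subset c_0+R_0\cB_1$$
for some constants $c_0\in\R$ and $0<r_0\le R_0$. For the space of all matrices we also require $\cK=-\cK$ and $c_0=0$. The associated \emph{spectral body} is
$$K_m(\cK):=\{A: q_A\in\cK\}.$$
\end{definition}

\begin{remark}\label{rem:norms}
The body $K_m(\cB_p)$ is the Schatten $p$-ball of radius $a_mm^{1/p}$, and $\cB_p$ has $r_0=R_0=1$. Orlicz, Lorentz and Ky Fan balls arise in the same way. More generally, take any unitarily invariant norm on $m\times m$ matrices, with symmetric gauge $\gamma$ normalized by $\gamma(1,\dots,1)=1$. Apply $\gamma$ to the averages of the decreasing rearrangement of $|q|$ over $m$ equal intervals. This defines a norm lying between $\|q\|_1$ and $\|q\|_\infty$. Its unit ball $\cK$ is admissible with $r_0=R_0=1$, and $K_m(\cK)$ is the ball of radius $a_m$ of the given norm.
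\end{remark}

For $q\in L^1(0,1)$, the logarithmic energy and Voiculescu's free entropy \cite{Voi} are
$$\cE(q):=\int_0^1\!\!\int_0^1\log|q(s)-q(t)|\,ds\,dt,\qquad \chi(q):=\cE(q)+\frac34+\frac12\log2\pi .$$
They take values in $[-\infty,\infty)$ and depend only on the law of $q$, so we also apply them to probability measures. Define
\begin{align}
S_\cK(\rho)&:=\sup\{\chi(q):q\in\cK+\rho\cB_2\},\qquad \rho\ge0,\label{eq:S}\\
h_\cK(\theta)&:=\inf_{\rho>0}\left[S_\cK(\rho)-\frac{1-\theta}2\log\frac{2\pi e\rho^2}{1-\theta}\right],\qquad\theta\in[0,1],\label{eq:h}
\end{align}
where the second term in the bracket is zero for $\theta=1$.

For Schatten balls we evaluate \eqref{eq:h} in terms of a parameter $\tau$. Define an odd function $y=y(x)$ by
$$\begin{cases}
y=\sgn(x)(|x|-\tau)_+, & p=1,\ 0<\tau<1,\\
y+\tau|y|^{p-1}\sgn y=x, & 1<p<\infty,\ \tau>0,\\
y=\sgn(x)\min(|x|,\tau), & p=\infty,\ 0<\tau<1,
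\end{cases}$$
and let $z(x):=x-y(x)$. Write $\omega_J$ for the arcsine distribution on an interval $J$, and put
\begin{equation}\label{eq:param}
\begin{gathered}
w(r):=\int xz(x)\,d\omega_{[-r,r]},\qquad
\mu_\tau:=\frac1{w(1)}\int_0^1\omega_{[-r,r]}\,dw(r),\\
\sigma:=\|y\|_{L^p(\mu_\tau)},\qquad
\theta(\tau):=\frac2{w(1)}\int yz\,d\mu_\tau .
\end{gathered}
\end{equation}
We can now state the main result.

\begin{theorem}\label{thm:main}
The following statements hold for both spaces of matrices and for $\beta=1,2,4$.
\begin{enumerate}
\item[(A)] There is an absolute constant $C$ such that for every admissible $\cK$ and every $m\ge2$,
\begin{equation}\label{eq:main}
\max_{0\le k\le N}\left|\frac1N\log V_k(K_m(\cK))-h_\cK\Big(\frac kN\Big)\right|\le C\,\frac{R_0/r_0+\log m}{m}.
\end{equation}
The function $h_\cK$ is continuous and concave on $[0,1]$, with $h_\cK(0)=0$ and $h_\cK(1)=\sup_\cK\chi$.

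\item[(B)] Let $1\le p\le\infty$. As $\tau$ varies, $\theta=\theta(\tau)$ takes every value in $(0,1)$, and
\begin{equation}\label{eq:hp}
h_{\cB_p}(\theta)=\frac34+\frac12\log\frac\pi2-\int_0^1\frac{w(r)^2}{w(1)^2}\,\frac{dr}r-\frac{1-\theta}2\log\big(\pi e\,w(1)\big)-\theta\log\sigma .
\end{equation}

\item[(C)] Let $k_m/N\to\theta(\tau)$, and draw $A_m$ from the normalized curvature measure of order $k_m$ of $K_m(\cB_p)$. Let $X\sim\mu_\tau$. For every $\epsilon>0$ there is an $\eta>0$ such that, for large $m$, the law of $q_{A_m}$ is within $\epsilon$ of the law of $y(X)/\sigma$ in the bounded Lipschitz metric with probability at least $1-e^{-\eta N}$.
\end{enumerate}
\end{theorem}

Part A proves the conjecture of \cite{KMP} for every sequence $K_m(\cK)$. The profile is the same for all three fields and both spaces of matrices. Since \eqref{eq:main} is not asymptotic, Remark \ref{rem:norms} shows that it also applies to norms that vary arbitrarily with $m$. Part C is the matrix counterpart of the limit laws in \cite{KMP}.

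In the following cases the integrals are elementary. We use the abbreviations
$$P:=\alpha-\sin\alpha\cos\alpha,\qquad Q:=\sin\alpha-\alpha\cos\alpha.$$
The calculations for Examples \ref{ex:op} and \ref{ex:states} are in Appendix \ref{app:ex}.

\begin{example}[Hilbert--Schmidt ball]
For $p=2$ the measure $\mu_\tau$ is the semicircle law on $[-1,1]$, and $\theta=1/(1+\tau)$. Formula \eqref{eq:hp} becomes
$$h_{\cB_2}(\theta)=-\theta\log\theta-\frac{1-\theta}2\log(1-\theta)+\frac\theta2\log2\pi e,$$
which is the known profile of the Euclidean ball of radius $\sqrt N$.
\end{example}

\begin{example}[Operator norm ball]\label{ex:op}
For $0<\alpha<\pi/2$ put $c=\cos\alpha$ and $T=\tan\alpha$. The profile for $p=\infty$ is given by
\begin{align*}
\theta&=\frac{8c^4}{P^2}\left(\frac{\alpha T^3}3-\frac{T^2}6+\alpha T-\frac{\alpha^2}{2c^2}+\frac23\log c\right),\\
h_{\cB_\infty}(\theta)&=\frac34+\frac12\log\frac\pi2-\frac{1-\theta}2\log(eP)-\theta\log c\\
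&\qquad-\frac{c^4}{P^2}\left(\frac{\alpha^2}{4c^4}-\frac{\alpha T}2-\frac{5\alpha T^3}6+\frac{11T^2}{12}+\frac43\log c\right).
\end{align*}
\end{example}

\begin{example}[Quantum states]\label{ex:states}
Let $\Omega_m$ be the set of positive semidefinite matrices of trace one, which has dimension $N-1$. Uniformly for $0\le k\le N-1$,
$$\frac1N\log V_k(ma_m\Omega_m)=h_\Omega\Big(\frac kN\Big)+O\Big(\frac{\log m}m\Big),$$
where $h_\Omega$ is continuous on $[0,1]$ and is given, for $0<\alpha<\pi$, by
\begin{align*}
\theta&=\frac{4Q^2}{\pi P}-\frac{4Q^2}{P^2}+\frac{8Q\sin^3\alpha}{3P^2},\\
h_\Omega(\theta)&=\frac12\log\frac\pi P-\frac{Q\sin^3\alpha}{3P^2}+\frac\theta2\log\frac{8eQ^2}P-\theta\log\theta .
\end{align*}
\end{example}

In Section \ref{sec:cand} we show that $S_\cK(\rho)$ is the growth rate of the parallel volumes of $K_m(\cK)$, which makes \eqref{eq:h} the natural candidate for the profile. Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C} prove Parts A, B and C of Theorem \ref{thm:main}. Section \ref{sec:concl} lists what remains open. The results that we quote from potential theory are stated in Appendix \ref{app:pot}. Constants implied by $O(\cdot)$ are absolute in Sections \ref{sec:cand} and \ref{sec:A}.

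\section{A candidate for the profile}\label{sec:cand}

The class of spectral bodies is closed under taking parallel bodies. For real symmetric matrices, statements of this kind appear in \cite{SS}. We need the following version.

\begin{lemma}[Proof in Appendix \ref{app:geom}]\label{lem:geom}
Let $\cK$ be admissible.
\begin{enumerate}
\item[(i)] Let $q\in\cK$, and let $x_1,\dots,x_M$ be the averages of $q$ over the sets of a partition of $(0,1)$ into $M$ sets of equal measure. Then $q_x\in\cK$.
\item[(ii)] The set $K_m(\cK)$ is a convex body, and $\sqrt D\,\|q_A-q_{A'}\|_2\le\|A-A'\|$ for all $A,A'$.
\item[(iii)] For $\rho\ge0$ the set $\cK+\rho\cB_2$ is admissible with radii $r_0+\rho$ and $R_0+\rho$, and
$$K_m(\cK)+\rho\sqrt D\,B^N=K_m(\cK+\rho\cB_2).$$
\end{enumerate}
\end{lemma}

\subsection{Volumes of spectral bodies}

The link between volumes of sets of matrices and free entropy is due to Voiculescu \cite{Voi}, and Ben Arous and Guionnet \cite{BG} and Hiai and Petz \cite{HP} developed it into large deviation principles. We need an error term that is uniform in $\cK$. Convexity allows a direct proof.

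\begin{theorem}\label{thm:vol}
For every admissible $\cK$ and $m\ge2$,
$$\log\vol K_m(\cK)=N\sup_\cK\chi+O\big(m(R_0/r_0+\log m)\big).$$
\end{theorem}

\begin{proof}
Translating $\cK$ by a constant changes neither side. Dilating it by $t$ adds $N\log t$ to both sides. We may therefore assume $\cB_\infty\subset\cK\subset R\cB_1$, where $R=R_0/r_0\ge1$. Let $\ell(s):=s-\frac12$ and $\cE^*:=\sup_\cK\cE$. Since $\ell\in\cK$, Jensen's inequality gives $-\frac32\le\cE^*\le\log2R$.

\emph{Reduction to spectra.} For $x\in\R^M$ put $\cE_M(x):=M^{-2}\sum_{i\neq j}\log|x_i-x_j|$. In the self-adjoint case, let $W$ be the cone of nondecreasing vectors, call all $m$ coordinates \emph{free}, and put $\varpi:=1$. In the other case, let $W$ consist of the nondecreasing vectors with $x_{M+1-i}=-x_i$, call the last $m$ coordinates free, and put $\varpi(x):=\prod_{i>m}x_i^{\beta/2-1}$.

The Jacobians of the eigenvalue and singular value decompositions are constant multiples of $\prod_{i<j}|\lambda_i-\lambda_j|^\beta$ and $\prod_{i<j}|s_i^2-s_j^2|^\beta\prod_is_i^{\beta-1}$, respectively \cite[Section 4.1.1]{AGZ}. In both cases this gives
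\begin{equation}\label{eq:weyl}
\int F(q_A)\,dA=c_m\int_WF(q_x)\,e^{D\cE_M(x)}\varpi(x)\,dx
\end{equation}
for nonnegative $F$. Here $dx$ is Lebesgue measure in the free coordinates, and $c_m$ does not depend on $F$.

\emph{Upper bound.} Let $x\in W$ and $q=q_x+\ell/m$. If $s$ and $t$ lie in the intervals numbered $i\neq j$, then $|q(s)-q(t)|\ge|x_i-x_j|$. If they lie in the same interval, then $|q(s)-q(t)|=|s-t|/m$. Integrating the logarithm gives
\begin{equation}\label{eq:smooth}
\cE_M(x)\le\cE(q_x+\ell/m)+\frac{\log(mM)+3/2}M .
\end{equation}
If $q_x\in\cK$, then $q_x+\ell/m\in(1+\frac1m)\cK$, so $\cE(q_x+\ell/m)\le\cE^*+\frac1m$. The absolute values of the free coordinates sum to $m\|q_x\|_1$. Inserting the factor $\exp(mR-m\|q_x\|_1)\ge1$ and integrating one coordinate at a time, we get
\begin{equation}\label{eq:mass}
\int_{W\cap\{\|q_x\|_1\le R\}}\varpi(x)\,dx\le2^me^{mR}.
\end{equation}
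As $D/M\le2m$, it follows that $\log\vol K_m(\cK)\le\log c_m+D\cE^*+O(m(R+\log m))$.

\emph{Lower bound.} Let $q\in\cK$ have finite energy. Partition $(0,1)$ into sets $E_1,\dots,E_M$ of equal measure such that $q(s)\le q(t)$ whenever $s\in E_i$, $t\in E_j$ and $i<j$. Let $\xi_i$ be the average of $q$ over $E_i$. Then $q_\xi\in\cK$ by Lemma \ref{lem:geom}(i). For $i<j$, Jensen's inequality gives
$$\log(\xi_j-\xi_i)\ge M^2\iint_{E_i\times E_j}\log|q(s)-q(t)|\,ds\,dt.$$
Since $\log u\le u$, the squares $E_i\times E_i$ contribute at most $2\|q\|_1/M$ to $\cE(q)$ in total. Hence
$$\cE_M(\xi)\ge\cE(q)-2R/M.$$
For the space of all matrices, replace $\xi_i$ by $(\xi_i-\xi_{M+1-i})/2$. This keeps $q_\xi$ in $\cK$. It does not decrease $\cE_M$, which is concave on nondecreasing vectors. So in both cases we may assume $\xi\in W$.

Consider the vectors $x=(1-\frac1m)\xi+\frac1m\delta$, where $\delta\in W$ has all its free coordinates in $[\frac12,1]$. They lie in $W$ and fill a set of measure $(2m)^{-m}/m!$. Each satisfies $q_x\in\cK$ by convexity. Each also satisfies $\cE_M(x)\ge\cE_M(\xi)+\log(1-\frac1m)$, because $\delta$ is nondecreasing. Finally, $u^{\beta/2-1}\ge e^{-u}/(2m)$ for $u\ge1/(2m)$, so $\varpi(x)\ge(2m)^{-m}e^{-mR}$. Substituting in \eqref{eq:weyl} and taking the supremum over $q$, we obtain the matching lower bound. Thus
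\begin{equation}\label{eq:two}
\log\vol K_m(\cK)=\log c_m+D\cE^*+O(m(R+\log m)).
\end{equation}

\emph{The constant.} Apply \eqref{eq:two} to $\cK=\cB_2$. The body is then a Euclidean ball of radius $\sqrt D$, whose volume has logarithm $\frac D2\log2\pi e+O(m)$. Moreover $\cE^*=-\frac14$, attained by the semicircle law of variance one (Remark \ref{rem:semi}). Therefore
\begin{equation}\label{eq:cm}
\log c_m=D\Big(\frac34+\frac12\log2\pi\Big)+O(m\log m).
\end{equation}
Insert this in \eqref{eq:two}. Replacing $D$ by $N$ costs $O(m(1+\log R))$, and the theorem follows.
\end{proof}

\subsection{Growth rate of the Steiner polynomial}

Put $\gamma_k:=\kappa_{N-k}D^{(N-k)/2}V_k(K_m(\cK))$, and let $\epsilon_m:=(R_0/r_0+\log m)/m$.

\begin{lemma}\label{lem:par}
Uniformly in $\rho>0$,
\begin{equation}\label{eq:par}
\frac1N\log\sum_{k=0}^N\gamma_k\rho^{N-k}=S_\cK(\rho)+O(\epsilon_m).
\end{equation}
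The function $t\mapsto S_\cK(e^t)$ is convex and nondecreasing. It is bounded as $t\to-\infty$, and it equals $t$ plus a bounded term as $t\to\infty$.
\end{lemma}

\begin{proof}
By Steiner's formula and Lemma \ref{lem:geom}(iii), the sum is the volume of $K_m(\cK+\rho\cB_2)$. Theorem \ref{thm:vol} now gives \eqref{eq:par}, since $(R_0+\rho)/(r_0+\rho)\le R_0/r_0$. For each $m$, the left side of \eqref{eq:par} has all the stated properties as a function of $t=\log\rho$. They pass to the uniform limit.
\end{proof}

If the $k$th term dominates the sum, then \eqref{eq:par} and Stirling's formula give the bracket in \eqref{eq:h}. The next section shows that every term dominates for some $\rho$.

\section{Proof of Theorem \ref{thm:main}, Part A}\label{sec:A}

We pass from a generating function to its individual coefficients by means of the Alexandrov--Fenchel inequality. This use of the inequality goes back to Jog and Anantharam \cite{JA}. Because \eqref{eq:par} is uniform in $\rho$, the endpoints $k=0$ and $k=N$ need no separate argument.

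\begin{proof}[Proof of Part A]
Define
$$g(\theta):=\inf_{\rho>0}\big[S_\cK(\rho)-(1-\theta)\log\rho\big].$$
Fix $k$. For every $\rho$, the term $\gamma_k\rho^{N-k}$ is at most the sum in \eqref{eq:par}. By Theorem \ref{thm:AF}, the sequence $(\gamma_j)$ is positive and log-concave. A supporting line of $j\mapsto\log\gamma_j$ at $k$ therefore provides a $\rho$ for which $\gamma_k\rho^{N-k}$ is the largest term. For that $\rho$ it is at least $1/(N+1)$ times the sum. Lemma \ref{lem:par} now yields
\begin{equation}\label{eq:gamma}
\frac1N\log\gamma_k=g(k/N)+O(\epsilon_m).
\end{equation}
By Stirling's formula and $|N-D|\le m$, uniformly for $0\le j\le N$,
$$\log\big(\kappa_jD^{j/2}\big)=\frac j2\log\frac{2\pi eN}j+O(m).$$
Take $j=N-k$, divide by $N$ and subtract from \eqref{eq:gamma}. Since
$$h_\cK(\theta)=g(\theta)-\frac{1-\theta}2\log\frac{2\pi e}{1-\theta},$$
we obtain \eqref{eq:main}.

The function $g$ is finite on $[0,1]$ by Lemma \ref{lem:par}. As an infimum of affine functions it is concave and upper semicontinuous, and hence continuous on $[0,1]$. So $h_\cK$ is continuous. By \eqref{eq:main}, it is the uniform limit of the piecewise linear interpolations of $k/N\mapsto N^{-1}\log V_k(K_m(\cK))$. These are concave by Theorem \ref{thm:AF}, so $h_\cK$ is concave. Its values at $0$ and $1$ follow from $V_0=1$ and Theorem \ref{thm:vol}.
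\end{proof}

\begin{remark}\label{rem:scale}
It follows from \eqref{eq:S} and \eqref{eq:h} that $S_{t\cK}(t\rho)=S_\cK(\rho)+\log t$ and $h_{t\cK}(\theta)=h_\cK(\theta)+\theta\log t$ for $t>0$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}, Part B}\label{sec:B}

When $\cK$ is defined by one integral constraint, the supremum in \eqref{eq:S} is an equilibrium problem whose external field is a Moreau envelope.

Let $\varphi:\R\to[0,\infty]$ be convex and lower semicontinuous, with $\varphi(0)=0$ and at least linear growth at infinity. For $b>0$ put
$$U(x):=b\,\min_{v\in\R}\Big[\varphi(v)+\frac{(x-v)^2}2\Big].$$
Let $y(x)$ be the minimizer, and let $z(x):=x-y(x)$. The functions $y$ and $z$ are continuous and nondecreasing. The function $U$ is convex, grows at least linearly, and has derivative $bz$. The bracket is $1$-strongly convex in $v$, so
\begin{equation}\label{eq:strong}
b\Big[\varphi(v)+\frac{(x-v)^2}2\Big]\ge U(x)+\frac b2\,(v-y(x))^2\qquad\text{for all }x,v.
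\end{equation}
Let $\mu$ be the maximizer of $\cE(\mu)-\int U\,d\mu$ given by Theorem \ref{thm:pot}, and set
$$\Gamma:=\int\varphi(y)\,d\mu,\qquad\rho^2:=\int z^2\,d\mu,\qquad\cK:=\Big\{q:\int_0^1\varphi(q)\le\Gamma\Big\}.$$

\begin{lemma}\label{lem:eval}
Suppose that this $\cK$ is admissible, and let $\theta:=b\int yz\,d\mu$. Then $1-\theta=b\rho^2>0$ and $S_\cK(\rho)=\chi(\mu)$. The function $t\mapsto S_\cK(e^t)$ has derivative $1-\theta$ at $\log\rho$. The infimum in \eqref{eq:h} is attained at $\rho$, and
\begin{equation}\label{eq:eval}
h_\cK(\theta)=\chi(\mu)-\frac{1-\theta}2\log\frac{2\pi e}b .
\end{equation}
\end{lemma}

\begin{proof}
Theorem \ref{thm:pot}(ii) gives $b\int xz\,d\mu=\int_0^12u\,du=1$. Hence $\rho>0$, and substituting $x=y+z$ gives $\theta+b\rho^2=1$.

Let $q=f+e$ with $f\in\cK$ and $\|e\|_2\le\rho'$. By \eqref{eq:strong}, $\int U(q)\le b(\Gamma+\rho'^2/2)$. On the other hand, $\int U\,d\mu=b(\Gamma+\rho^2/2)$. The maximality of $\mu$ therefore implies
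$$S_\cK(\rho')\le\chi(\mu)+\frac b2(\rho'^2-\rho^2)\qquad\text{for all }\rho'>0.$$
Equality holds at $\rho'=\rho$: take $q$ with law $\mu$, and let $f=y(q)$ and $e=z(q)$.

So the convex function $t\mapsto S_\cK(e^t)$ is touched from above at $\log\rho$ by a smooth function of slope $b\rho^2=1-\theta$. It is then differentiable there, with the same slope. Consequently $S_\cK(e^t)-(1-\theta)t$ is minimal at $t=\log\rho$. Substituting $\rho^2/(1-\theta)=1/b$ in \eqref{eq:h} gives \eqref{eq:eval}.
\end{proof}

\begin{proof}[Proof of Part B]
For $p<\infty$, take $\varphi(v)=\tau|v|^p/p$. For $p=\infty$, take $\varphi=0$ on $[-\tau,\tau]$ and $\varphi=\infty$ elsewhere. The functions $y$ and $z$ are then those of the introduction. Choose $b=2/w(1)$.

Since $z$ is odd and nondecreasing,
\begin{equation}\label{eq:wsub}
w(sr)\le s\,w(r)\qquad\text{for }0\le s\le1.
\end{equation}
In particular, $w$ is strictly increasing wherever it is positive. The field $U$ is even, so the intervals of Theorem \ref{thm:pot} are symmetric. They are $J_u=[-r,r]$ with $w(r)=u\,w(1)$. Hence $\mu=\mu_\tau$, $\cK=\sigma\cB_p$ and $\theta=\theta(\tau)$. By \eqref{eq:energy},
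$$\cE(\mu_\tau)=-\log2-\int_0^1\frac{w(r)^2}{w(1)^2}\,\frac{dr}r.$$
Lemma \ref{lem:eval} and Remark \ref{rem:scale} now give \eqref{eq:hp}.

It remains to show that every $\theta\in(0,1)$ occurs. By Lemma \ref{lem:eval} and Remark \ref{rem:scale}, the function $t\mapsto S_{\cB_p}(e^t)$ has derivative $1-\theta(\tau)$ at $t=\log(\rho/\sigma)$. The function $w$ is jointly continuous in $(r,\tau)$, so $\rho/\sigma$ is continuous in $\tau$. From \eqref{eq:wsub},
$$\int|x|\,d\mu_\tau=\frac2\pi\Big(1-\int_0^1\frac{w(r)}{w(1)}\,dr\Big)\ge\frac1\pi .$$
At one end of the range of $\tau$, $z$ tends to zero uniformly on $[-1,1]$, and so $\rho/\sigma\to0$. At the other end $y$ does, and so $\rho/\sigma\to\infty$. Thus $\log(\rho/\sigma)$ takes every real value, and $t\mapsto S_{\cB_p}(e^t)$ is differentiable everywhere. Being convex, it has a continuous derivative. By Lemma \ref{lem:par}, the derivative tends to $0$ at $-\infty$ and to $1$ at $+\infty$. It therefore takes every value in $(0,1)$.
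\end{proof}

\section{Proof of Theorem \ref{thm:main}, Part C}\label{sec:C}

The idea is to compare a curvature measure with volume in the parallel body at the optimal radius. We keep the notation of the proof of Part B. After a dilation we may work with $\cK=\sigma\cB_p$ and $K=K_m(\cK)$, and the claimed limit is then the law of $y(X)$.

Let $E_m$ be the set of $A\in\partial K$ for which the law of $q_A$ is at distance at least $\epsilon$ from the law of $y(X)$. Let $Y_m$ be the set of matrices outside $K$ and within distance $\rho\sqrt D$ of it whose nearest point in $K$ belongs to $E_m$.

\begin{lemma}\label{lem:gap}
There is an $\eta>0$ such that $\chi(q_A+\ell/m)\le S_\cK(\rho)-2\eta$ for all large $m$ and all $A\in Y_m$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $m_j\to\infty$ and $A_j\in Y_{m_j}$ such that the functions $q_j:=q_{A_j}+\ell/m_j$ satisfy $\liminf\cE(q_j)\ge\cE(\mu)$. Let $A_j'\in E_{m_j}$ be the nearest point to $A_j$, and let $f_j:=q_{A_j'}\in\cK$. Lemma \ref{lem:geom}(ii) gives $\|q_j-f_j\|_2\le\rho+o(1)$. Integrating \eqref{eq:strong} with $x=q_j$ and $v=f_j$, we find
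$$\int U(q_j)+\frac b2\|f_j-y(q_j)\|_2^2\le b\Big(\Gamma+\frac{\rho^2}2\Big)+o(1)=\int U\,d\mu+o(1).$$
It follows that
$$\cE(q_j)-\int U(q_j)\ge\cE(\mu)-\int U\,d\mu+\frac b2\|f_j-y(q_j)\|_2^2-o(1).$$
Since $\mu$ is the maximizer, $\|f_j-y(q_j)\|_2\to0$, and the laws of the $q_j$ form a maximizing sequence. By Theorem \ref{thm:pot}(i) they converge weakly to $\mu$. As $y$ is continuous, the laws of the $f_j$ converge to the law of $y(X)$. This contradicts $A_j'\in E_{m_j}$.
\end{proof}

\begin{proof}[Proof of Part C]
Every $A\in Y_m$ has $\|q_A\|_1\le\sigma+\rho$. Combining \eqref{eq:weyl}, \eqref{eq:smooth}, \eqref{eq:mass} and \eqref{eq:cm} with Lemma \ref{lem:gap} gives
$$\log\vol Y_m\le N\big(S_\cK(\rho)-2\eta\big)+o(N).$$
Write $k=k_m$. Keeping one term of the local Steiner formula in Theorem \ref{thm:steiner}, we have
$$\frac{\Phi_k(K,E_m)}{V_k(K)}\le\frac{\vol Y_m}{\gamma_k\rho^{N-k}} .$$
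By Lemma \ref{lem:eval}, $g(\theta)+(1-\theta)\log\rho=S_\cK(\rho)$. Hence \eqref{eq:gamma} and the continuity of $g$ give $\log(\gamma_k\rho^{N-k})=NS_\cK(\rho)+o(N)$. The ratio is therefore at most $e^{-\eta N}$ for large $m$.
\end{proof}

\section{Conclusion}\label{sec:concl}

For spectral bodies, the intrinsic volumes are determined on the exponential scale by the largest free entropy within a given $L^2$ distance of the set of allowed spectra. For a single integral constraint, finding that entropy is a one-interval equilibrium problem, which is why the Schatten profiles can be written down.

We have not treated rectangular matrices. Their Jacobian adds a logarithmic field at the origin, so the profile should depend on the aspect ratio. Our error factor $e^{O(m\log m)}$ is also coarse compared with what is known for the volume alone \cite{Son}. It is not small enough to decide whether the normalized sequence of intrinsic volumes of a Schatten ball is asymptotically Gaussian, as a second conjecture in \cite{KMP} predicts. One route to that question is a finer analysis of the log-gas with the field $U$ of Section \ref{sec:B}. For $p=1$ and $p=\infty$, the second derivative of this field jumps inside the support.

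\appendix

\section{Proof of Lemma \ref{lem:geom}}\label{app:geom}

(i) After a measure-preserving transformation, the sets of the partition are the $M$ equal intervals. Let $T_u$ rotate each interval cyclically by the fraction $u$ of its length. The map $u\mapsto q\circ T_u$ is continuous from $[0,1]$ to $L^1$ and takes values in the closed convex set $\cK$. Its integral, which is $q_x$, therefore lies in $\cK$.

(ii) The set $\mathcal C:=\{x\in\R^M:q_x\in\cK\}$ is compact, convex and invariant under permutations, and it contains a neighborhood of a constant vector. For self-adjoint matrices we use two standard facts \cite{Bha}. First, $\lambda(A+A')$ lies in the convex hull of the permutations of $\lambda(A)+\lambda(A')$, by the theorems of Ky Fan and Rado. Second, $|\lambda(A)-\lambda(A')|\le\|A-A'\|$, by the Hoffman--Wielandt inequality. The first fact gives convexity. The second gives the Lipschitz bound, and with it compactness and a nonempty interior.

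For quaternionic entries, apply these facts to the complex representation, which doubles each eigenvalue. For the space of all matrices, apply them to $\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$. This matrix has eigenvalues $\lambda(A)$ and squared norm $2\|A\|^2$.

(iii) The set $\cK+\rho\cB_2$ is closed, because $\cK$ is weakly closed and $\cB_2$ is weakly compact in $L^1$. Convexity and invariance are clear, and the radii follow from $\cB_\infty\subset\cB_2\subset\cB_1$. The inclusion of the parallel body in $K_m(\cK+\rho\cB_2)$ follows from (ii).

Conversely, let $q_A=f+e$ with $f\in\cK$ and $\|e\|_2\le\rho$. Averaging over the $M$ intervals and using (i), we write $\lambda(A)/a_m=x'+x''$ with $x'\in\mathcal C$ and $\|q_{x''}\|_2\le\rho$. For the space of all matrices, we also apply the map $x_i\mapsto(x_i-x_{M+1-i})/2$ to both vectors. It fixes their sum and preserves both conditions. Now diagonalize $A$, or take its singular value decomposition, and split the diagonal according to $x'$ and $x''$. This gives $A=A'+A''$, where $\lambda(A')/a_m$ is a permutation of $x'$ and $\|A''\|=\sqrt D\|q_{x''}\|_2\le\rho\sqrt D$. \qed

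\section{Calculations for the examples}\label{app:ex}

\subsection{The operator norm ball}

Let $p=\infty$ and $\tau=c=\cos\alpha$, so that $\sigma=c$. We have $w(r)=0$ for $r\le c$. For $r=c\sec\psi$ with $0\le\psi\le\alpha$, direct integration gives
$$w(r)=\frac{c^2}\pi\big(\psi\sec^2\psi-\tan\psi\big),\qquad\int yz\,d\omega_{[-r,r]}=\frac{2c^2}\pi(\tan\psi-\psi).$$
Hence $w(1)=P/\pi$, $dw=\frac{2c^2}\pi\,\psi\tan\psi\sec^2\psi\,d\psi$ and $dr/r=\tan\psi\,d\psi$. Therefore
\begin{align*}
\theta&=\frac{8c^4}{P^2}\int_0^\alpha\psi(\tan\psi-\psi)\tan\psi\sec^2\psi\,d\psi,\\
\int_0^1\frac{w(r)^2}{w(1)^2}\,\frac{dr}r&=\frac{c^4}{P^2}\int_0^\alpha\big(\psi\sec^2\psi-\tan\psi\big)^2\tan\psi\,d\psi .
\end{align*}
The two large brackets in Example \ref{ex:op} vanish at $\alpha=0$, and their derivatives are these two integrands. The example follows from \eqref{eq:hp}.

\subsection{The quantum state space}

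\emph{Reduction to an admissible set.} The set $\cK_+:=\{q\ge0:\int q\le1\}$ is admissible for self-adjoint matrices, with $c_0=r_0=\frac12$ and $R_0=\frac32$. Put $\Omega:=ma_m\Omega_m$ and $K:=K_m(\cK_+)$, so that $K$ is the convex hull of $\Omega$ and the origin. For $A\in\Omega$ and $0\le t\le1$, the matrix $tA+(1-t)a_mI$ lies in $\Omega$. Hence $K$ is contained in the sum of $\Omega$ and the segment $[0,-a_mI]$. This segment is orthogonal to $\Omega$ and has length $\sqrt D$, so
$$V_k(\Omega)\le V_k(K)\le V_k(\Omega)+\sqrt D\,V_{k-1}(\Omega).$$
Within its affine hull, $\Omega$ contains a Euclidean ball of radius $a_m\ge1$. For $1\le k\le N-1$ and $j=N-k$, monotonicity of mixed volumes then gives
$$\frac{V_k(\Omega)}{V_{k-1}(\Omega)}\ge\frac{j\kappa_j}{k\kappa_{j-1}}\ge\frac2k .$$
So $V_k(\Omega)$ and $V_k(K)$ differ by at most a polynomial factor in $m$. Part A gives the estimate of Example \ref{ex:states} with $h_\Omega=h_{\cK_+}$.

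\emph{The equilibrium measure.} In Section \ref{sec:B}, take $\varphi(v)=v$ for $v\ge0$ and $\varphi(v)=\infty$ for $v<0$. Then $y=(x-1)_+$, $z=\min(x,1)$ and $\cK=\Gamma\cK_+$.

For each radius $r$, exactly one interval $J=[x_0-r,x_0+r]$ satisfies $\int z\,d\omega_J=0$. For this interval put $w:=\int xz\,d\omega_J$, and note that $\int y\,d\omega_J=x_0$. If $r\le1$, then $x_0=0$ and $w=r^2/2$. If $r>1$, then $1$ is an interior point of $J$, and we write $1=x_0-r\cos\psi$ with $0<\psi<\pi$. With $P$ and $Q$ evaluated at $\psi$, integration gives
$$r=\frac\pi Q,\qquad x_0=1+\frac{\pi\cos\psi}Q,\qquad w=\frac{\pi P}{2Q^2},\qquad\frac{dw}{d\psi}=-\frac{\pi\sin\psi\,(\psi^2-\sin^2\psi)}{Q^3}.$$
Thus $w$ is strictly increasing in $r$. Given $\alpha\in(0,\pi)$, choose $b=2/w|_{\psi=\alpha}=4Q(\alpha)^2/(\pi P(\alpha))$. The intervals of Theorem \ref{thm:pot} are then those just described, with $u=bw/2$, and the largest has $\psi=\alpha$.

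\emph{The integrals.} Using $Q'=\psi\sin\psi$ and $P'=2\sin^2\psi$, one checks that
\begin{align*}
\frac d{d\psi}\left[w-\frac{\pi^2}{2Q^2}+\frac{\pi^2\sin^3\psi}{3Q^3}\right]&=x_0\,\frac{dw}{d\psi},\\
\frac d{d\psi}\left[\frac{w^2}4+\frac{\pi^2\sin^3\psi}{12Q^3}\right]&=\frac{w^2}r\,\frac{dr}{d\psi}.
\end{align*}
At $\psi=\pi$, the brackets equal $0$ and $\frac1{16}$. These are the values of $\int x_0\,dw$ and $\int w^2\,dr/r$ over $0\le r\le1$. Theorem \ref{thm:pot} and \eqref{eq:energy} therefore give, with $P$ and $Q$ now evaluated at $\alpha$,
$$\Gamma=1-\frac\pi P+\frac{2\pi\sin^3\alpha}{3PQ},\qquad\cE(\mu)=\log\frac\pi{2Q}-\frac14-\frac{Q\sin^3\alpha}{3P^2}.$$
Since $z=1$ wherever $y>0$, we have $\theta=b\Gamma$, which is the stated formula for $\theta$. By Lemma \ref{lem:eval} and Remark \ref{rem:scale},
$$h_\Omega(\theta)=\chi(\mu)-\frac{1-\theta}2\log\frac{2\pi e}b-\theta\log\frac\theta b,$$
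and this simplifies to the stated formula for $h_\Omega$. Finally, $\theta$ is continuous in $\alpha$, tends to $1$ as $\alpha\to0$, and tends to $0$ as $\alpha\to\pi$. So every $\theta\in(0,1)$ is covered.

\section{Equilibrium measures in a convex field}\label{app:pot}

Part (i) of the next theorem is contained in \cite[Lemma 2.6.2]{AGZ}. In part (ii), the description of the supports is from \cite[Theorems IV.1.10 and IV.1.11]{ST}. Their monotonicity and the integral representation are due to Buyarov and Rakhmanov \cite{BR}.

\begin{theorem}\label{thm:pot}
Let $U:\R\to\R$ be convex and continuously differentiable, with at least linear growth at both ends.
\begin{enumerate}
\item[(i)] Among probability measures with $\int U\,d\mu<\infty$, the functional $\cE(\mu)-\int U\,d\mu$ has a unique maximizer $\mu_U$. Every maximizing sequence converges weakly to $\mu_U$.
\item[(ii)] For $0<u\le1$, the support $J_u$ of $\mu_{U/u}$ is a compact interval that increases with $u$, and
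$$\int U'(x)\,d\omega_{J_u}=0,\qquad\int xU'(x)\,d\omega_{J_u}=2u,\qquad\mu_U=\int_0^1\omega_{J_u}\,du .$$
\end{enumerate}
\end{theorem}

Let $r_u$ be half the length of $J_u$. The potential $\int\log|x-x'|\,d\omega_{J_u}(x')$ equals $\log(r_u/2)$ for $x\in J_u$. Since the intervals are nested,
\begin{equation}\label{eq:energy}
\cE(\mu_U)=\int_0^12u\log\frac{r_u}2\,du=\log\frac{r_1}2-\int_0^{r_1}u(r)^2\,\frac{dr}r ,
\end{equation}
where $u(r)$ is the Lebesgue measure of $\{u\in(0,1]:r_u\le r\}$.

\begin{remark}\label{rem:semi}
For $U(x)=x^2/2$ we have $r_u=2\sqrt u$. The maximizer is the semicircle law of variance one, and \eqref{eq:energy} shows that its energy is $-\frac14$. Hence $\sup_{\cB_2}\cE=-\frac14$.
\end{remark}

\end{document}
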